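\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\Xdb}{X_\beta^d}
\newcommand{\Xdbp}{X_{\beta^+}^d}

\begin{document}

\title[Unique MMEs for power-free languages]{A counting proof of uniqueness of the measure of maximal entropy for power-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga used a weak specification property to show that the shift space of sequences on $d\geq 2$ symbols avoiding $\beta$-powers has a unique measure of maximal entropy when $\beta>12$.

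We give a short proof in two steps. A shift space with entropy $h$ and at most $Ce^{nh}$ words of each length $n$ has a unique measure of maximal entropy as soon as $C<2$. For power-free shifts, one induction gives $C=16/9$. The proof covers all $\beta\geq 10$, and the same bound also implies that the measure is Bernoulli.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}

Let $\Xdb$ be the space of bi-infinite sequences on $d$ symbols containing no power of exponent at least $\beta$, and let $\Xdbp$ be the space of those containing no power of exponent greater than $\beta$. Climenhaga \cite[Theorem 1.1]{Cli25} proved that both have a unique measure of maximal entropy (MME) whenever $d\geq 2$ and $\beta>12$. We give a short proof of the following statement, which contains that result.

\begin{theorem}\label{thm:main}
Suppose that $d\geq 2$ and $\beta\geq 10$, or $d\geq 3$ and $\beta\geq 6$, or $d\geq 7$ and $\beta\geq 4$. Then each of $\Xdb$ and $\Xdbp$ has a unique MME.
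\end{theorem}

Uniqueness is deduced from a counting bound, with no further information about the shift.

\begin{theorem}\label{thm:card}
Let $X$ be one of the shifts in Theorem \ref{thm:main}, with topological entropy $h$, and let $\LLL_n$ be the set of words of length $n$ occurring in $X$. Then $e^h\geq 3d/4$, and
\begin{equation}\label{eqn:card}
e^{nh}\leq \#\LLL_n\leq \tfrac{16}{9}\,e^{nh}\quad\text{for all } n\geq 1.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:card} implies the bounds in \cite[Theorem 1.2]{Cli25}, where the constant exceeds $2.892$ for $d=2$ and exceeds $e^h\geq 9/4$ for $d\geq 3$. That paper also asks whether the MME has the K property and whether it is Bernoulli. Proposition \ref{prop:Bern} shows that \eqref{eqn:card} gives a positive answer to both questions.
\end{remark}

\subsection{Main definitions}

Let $A=\{1,\dots,d\}$, and let $\sigma$ be the left shift on $A^\ZZ$. A \emph{shift space} is a closed set $X\subset A^\ZZ$ with $\sigma X=X$. We write $\LLL_n$ for the set of words of length $n$ that occur in points of $X$. For $w\in A^n$ and $\DDD\subset A^n$, put $[w]=\{x\in X: x_1\cdots x_n=w\}$ and $[\DDD]=\bigcup_{w\in\DDD}[w]$.

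A word $w=w_1\cdots w_n$ has \emph{period} $\ell\in\{1,\dots,n\}$ if $w_i=w_{i+\ell}$ for $1\leq i\leq n-\ell$. It is then called an \emph{$\alpha$-power}, with exponent $\alpha=n/\ell$. The \emph{forbidden words} of $\Xdb$ are the $\alpha$-powers with $\alpha\geq\beta$, and those of $\Xdbp$ are the $\alpha$-powers with $\alpha>\beta$. Each shift consists of the sequences that have no forbidden subword.

A finite word is \emph{legal} if it has no forbidden subword. Subwords and reversals of legal words are legal. Let $a_n$ be the number of legal words of length $n$, with $a_0=1$. Then $\#\LLL_n\leq a_n$; we do not assume that legal words extend to points of $X$.

\subsection{Overview of paper}

In \S\ref{sec:background} we reduce Theorems \ref{thm:main} and \ref{thm:card} to two statements and discuss earlier work. The first statement concerns power-free words and is proved in \S\ref{sec:power-free}. The second concerns arbitrary shift spaces and is proved in \S\ref{sec:general}. The Bernoulli property is treated in \S\ref{sec:Bern}, which is not needed for the main theorems.

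\section{Background, definitions, and related questions}\label{sec:background}

\subsection{Entropy}

For a nonempty shift space $X$ and an invariant Borel probability measure $\mu$ on $X$, write $H_n(\mu)=-\sum_{w\in\LLL_n}\mu[w]\log\mu[w]$. The topological and measure-theoretic entropies are
\[
h=\lim_{n\to\infty}\frac1n\log\#\LLL_n,\qquad h_\mu=\lim_{n\to\infty}\frac1nH_n(\mu),
\]
and $\mu$ is an \emph{MME} if $h_\mu=h$. By subadditivity both limits are infima. Hence
\begin{equation}\label{eqn:inf}
\#\LLL_n\geq e^{nh},\qquad\text{and}\qquad H_n(\mu)\geq nh\ \text{ for every MME }\mu.
\end{equation}
The MMEs form a nonempty compact convex set whose extreme points are ergodic \cite[Theorems 8.2 and 8.7]{Wal82}. So if uniqueness fails, there are two distinct ergodic MMEs. Apart from these facts, the proof of uniqueness uses only Birkhoff's ergodic theorem and elementary properties of Shannon entropy.

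Theorems \ref{thm:main} and \ref{thm:card} follow immediately from \eqref{eqn:inf} and the next two results.

\begin{theorem}\label{thm:legal}
Every shift in Theorem \ref{thm:main} is nonempty and satisfies
\[
(3d/4)^n\leq a_n\leq \tfrac{16}{9}\,e^{nh}\quad\text{for all } n\geq 1.
\]
\end{theorem}

\begin{theorem}\label{thm:general}
Let $X$ be a nonempty shift space on a finite alphabet. If there is $C<2$ such that $\#\LLL_n\leq Ce^{nh}$ for all $n\geq1$, then $X$ has a unique MME.
\end{theorem}

The threshold is sharp: the union of two full shifts on disjoint alphabets of equal size has $\#\LLL_n=2e^{nh}$ and two ergodic MMEs.

\begin{remark}[Other uniqueness results]
Bounds of the form $\#\LLL_n\leq Ce^{nh}$ are a familiar intermediate step in uniqueness proofs, going back at least to Bowen \cite{Bow75}. After obtaining one, Climenhaga \cite{Cli25} glues four words at a time to construct an MME with lower Gibbs bounds, and then proves ergodicity and excludes singular MMEs, following \cite{CT12,PYY22}. Pavlov \cite[Theorem 3.2]{Pav22} avoids Gibbs bounds, but in addition to the counting bound he needs a family of words that can be glued and is large for every ergodic MME. His results give uniqueness for $\beta>3$ and sufficiently large $d$; see \cite[\S2.2]{Cli25}.

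The entropy inequality behind Theorem \ref{thm:general} is standard, and appears in both \cite[\S4.2]{Cli25} and \cite[Theorem 3.1]{Pav22}. Our observation is that when $C<2$, this inequality already gives uniqueness, so that all the later steps can be omitted. We are not aware of an earlier statement of this criterion.
\end{remark}

\subsection{Growth in power-free languages}

See Shur \cite{Shu12} for a survey of this subject. The closest precedent for Theorem \ref{thm:legal} is the work of Bui and Rosenfeld \cite{BR25}, who proved inequalities $a_{m+n}\geq c\,a_ma_n$ with explicit $c$. The question of whether their estimates could be applied to uniqueness of the MME is raised in \cite[\S2.2]{Cli25}.

The argument in \S\ref{sec:power-free} is a self-contained variant of theirs, which gives up some range in exchange for easy arithmetic. Its ingredients are known. Concatenating words that have no long repetition at their ends is an idea from \cite{Pav22,Cli25}. The induction is the counting method of \cite{Ros25,BR25}, whose earlier history is described in \cite{BR25}. That legal and extendable words have the same growth rate is proved in \cite{Shu08}; we include the short argument.

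\subsection{Related questions}

Sharper counting extends the range of Theorem \ref{thm:main}. Bui and Rosenfeld \cite[\S3]{BR25} prove that $a_{m+n}\geq c\,a_ma_n$ holds for $\Xdb$ whenever some $\gamma>1$ satisfies
\[
\gamma+\sum_{\ell\geq1}\gamma^{1-\lceil(\beta-1)\ell\rceil}\leq d
\quad\text{and}\quad
c:=1-\sum_{\ell\geq1}\frac{\lceil\beta\ell\rceil-1}{\gamma^{\lceil(\beta-1)\ell\rceil}}>0.
\]
If $c>1/2$, then the argument of \S\ref{sec:growth} gives $C=1/c<2$, and Theorem \ref{thm:general} applies. This covers every $\beta>1$ for sufficiently large $d$ (take $\gamma=d/2$), and the square-free shifts $X_2^d$ for $d\geq6$ (take $\gamma=9/2$, so that $c=27/49$). We leave open the questions in \cite{Cli25} of whether uniqueness holds for every power-free shift with positive entropy, and whether the MME has full support.

\section{Counting bounds for power-free shifts}\label{sec:power-free}

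Here we prove Theorem \ref{thm:legal}. In the three cases of Theorem \ref{thm:main}, take $k=5$, $3$, and $2$, respectively. Since $(3/2)^4=(9/4)^2=81/16$ and $21/4$ both exceed $5$, we have
\begin{equation}\label{eqn:k}
\beta\geq 2k\qquad\text{and}\qquad (3d/4)^{k-1}\geq 5.
\end{equation}

\subsection{Concatenating legal words}

\begin{lemma}\label{lem:glue}
Let $u,v$ be legal words. If $u$ does not end with a $k$-power and $v$ does not begin with a $k$-power, then $uv$ is legal.
\end{lemma}

\begin{proof}
A forbidden subword of $uv$ would consist of a suffix of $u$ followed by a prefix of $v$. It would have some period $\ell$ and length at least $2k\ell$, so one of its two parts would have length at least $k\ell$. Then the last $k\ell$ symbols of $u$ or the first $k\ell$ symbols of $v$ would form a $k$-power.
\end{proof}

\begin{lemma}\label{lem:quarter}
For every $n\geq0$, at most $a_n/4$ legal words of length $n$ end with a $k$-power, and $a_{n+1}\geq(3d/4)\,a_n$.
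\end{lemma}

\begin{proof}
Fix $n\geq 0$ and assume both claims for all smaller lengths. A legal word of length $n$ that ends with a $k$-power of length $k\ell$ is determined by $\ell$ and by its first $n-(k-1)\ell$ symbols, and these symbols form a legal word. By the inductive hypothesis and \eqref{eqn:k}, the number of legal words of length $n$ that end with a $k$-power is therefore at most
\[
\sum_{1\leq\ell\leq n/k}a_{n-(k-1)\ell}
\leq\sum_{\ell\geq1}(3d/4)^{-(k-1)\ell}a_n
\leq\sum_{\ell\geq1}5^{-\ell}a_n=\frac{a_n}{4}.
\]
Each of the other legal words of length $n$ can be followed by any of the $d$ symbols, by Lemma \ref{lem:glue}. Thus $a_{n+1}\geq(3d/4)\,a_n$.
\end{proof}

By reversal, at most $a_n/4$ legal words of length $n$ begin with a $k$-power. So Lemma \ref{lem:glue} applies to at least $\frac34a_m\cdot\frac34a_n$ pairs of words of lengths $m$ and $n$, and
\begin{equation}\label{eqn:super}
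a_{m+n}\geq\tfrac{9}{16}\,a_ma_n\quad\text{for all } m,n\geq0.
\end{equation}

\subsection{From legal words to entropy}\label{sec:growth}

Lemma \ref{lem:quarter} gives $a_n\geq(3d/4)^n$. In particular there are arbitrarily long legal words, so $X\neq\emptyset$ by compactness.

Fix $m\geq 1$. If a word $w\in A^m$ has legal extensions $uwv$ with $|u|=|v|$ arbitrarily large, then $w\in\LLL_m$, again by compactness. As $A^m$ is finite, there is $r$ such that $w\in \LLL_m$ whenever $w\in A^m$ has a legal extension with $|u|=|v|=r$. Given a legal word of length $N\geq 2r$, set aside $r$ symbols at each end and cut the rest into blocks of length $m$, with fewer than $m$ symbols left over. Every block lies in $\LLL_m$, so $a_N\leq d^{2r+m}(\#\LLL_m)^{N/m}$. Taking $N=jn$ and iterating \eqref{eqn:super}, we get
\[
\big(\tfrac{9}{16}\,a_n\big)^j\leq a_{jn}\leq d^{2r+m}(\#\LLL_m)^{jn/m}
\]
for all large $j$. Take $j$th roots, let $j\to\infty$, and then let $m\to\infty$. This gives $\frac9{16}a_n\leq e^{nh}$ and proves Theorem \ref{thm:legal}. \qed

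\section{Proof of the general result}\label{sec:general}

We now prove Theorem \ref{thm:general}. The idea is that of two distinct ergodic MMEs, one must concentrate on at most half of the words, and this costs $\log2$ in entropy.

Suppose that $\mu\neq\nu$ are ergodic MMEs. Choose a word $u$ and a number $t$ with $\mu[u]>t>\nu[u]$, and let $\DDD_n$ be the set of words in $\LLL_n$ in which $u$ occurs more than $tn$ times. By Birkhoff's ergodic theorem,
\[
\mu[\DDD_n]\to1\qquad\text{and}\qquad\nu[\LLL_n\setminus\DDD_n]\to1.
\]
For each $n$, one of these two collections has at most $\frac12\#\LLL_n$ elements. Exchanging $(\mu,\DDD_n)$ with $(\nu,\LLL_n\setminus\DDD_n)$ if necessary, we may assume that $\#\DDD_n\leq\frac12\#\LLL_n$ for infinitely many $n$.

For such $n$, put $p_n=\mu[\DDD_n]$, and let $\eta(p)=-p\log p-(1-p)\log(1-p)$. A probability distribution on at most $M$ points has entropy at most $\log M$. Using \eqref{eqn:inf} and conditioning on whether a word belongs to $\DDD_n$, we obtain
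\begin{align*}
nh\leq H_n(\mu)
&\leq\eta(p_n)+p_n\log\big(\tfrac12\#\LLL_n\big)+(1-p_n)\log\#\LLL_n\\
&\leq\eta(p_n)-p_n\log2+\log C+nh.
\end{align*}
Since $p_n\to1$ and hence $\eta(p_n)\to0$, this gives $\log2\leq\log C$, a contradiction. This proves Theorem \ref{thm:general}, and completes the proof of Theorem \ref{thm:main}. \qed

\section{The Bernoulli property}\label{sec:Bern}

\begin{proposition}\label{prop:Bern}
Under the hypothesis of Theorem \ref{thm:general}, the unique MME $\mu$ is weak Bernoulli. In particular, it is isomorphic to a Bernoulli shift and has the K property.
\end{proposition}

The counting bound controls the mutual information between past and future. The passage from such control to the weak Bernoulli property is known; compare Bradley \cite{Bra80} and Berbee \cite{Ber86}. We give the details for our case. Write $\BBB_I$ for the $\sigma$-algebra on $A^\ZZ$ generated by the coordinates in $I$. We use two classical facts about an invariant measure $\mu$ on $A^\ZZ$.
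\begin{itemize}
\item The future tail $\TTT=\bigcap_{g\geq 0}\BBB_{(g,\infty)}$ and the past tail $\bigcap_{g\geq 0}\BBB_{(-\infty,-g]}$ agree modulo $\mu$-null sets, both being the Pinsker algebra \cite{RS61}.
\item If $\mu$ is \emph{weak Bernoulli}, meaning that
\begin{equation}\label{eqn:WB}
\lim_{g\to\infty}\ \sup_{n\geq 1}\sum_{u,v\in A^n}\big|\mu([u]\cap\sigma^{-(n+g)}[v])-\mu[u]\,\mu[v]\big|=0,
\end{equation}
then it is isomorphic to a Bernoulli shift \cite{FO70}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:Bern}]
Let $\rho$ be the product of the marginals of $\mu$ on the coordinates $(-\infty,0]$ and $(0,\infty)$. On $\BBB_{(-n,n]}$, the measure $\mu$ has a density $f_n$ with respect to $\rho$. The increments $H_{j+1}(\mu)-H_j(\mu)$ decrease to $h$, so
\[
\int f_n\log f_n\,d\rho=2H_n(\mu)-H_{2n}(\mu)\leq H_n(\mu)-nh\leq\log C.
\]
The martingale $(f_n)$ is therefore uniformly integrable. It converges to a density $f=d\mu/d\rho$, and Fatou's lemma gives $\int\log f\,d\mu\leq\log C$. By Jensen's inequality, every Borel set $E$ with $\mu(E)=1$ satisfies
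\begin{equation}\label{eqn:half}
\rho(E)\geq\int f^{-1}\,d\mu\geq 1/C>1/2.
\end{equation}

Next we show that $\TTT$ is trivial. If it is not, then since $\mu$ is ergodic, $\TTT$ is either nonatomic or consists of finitely many atoms of equal measure. In both cases it contains a partition $B_1,\dots,B_q$ with $q\geq2$ and $\mu(B_i)=1/q$. Because the two tails agree, each $B_i$ coincides modulo $\mu$ with a set $B_i'\in\BBB_{(-\infty,0]}$. Then $E=\bigcup_i(B_i'\cap B_i)$ has $\mu(E)=1$ and $\rho(E)=1/q$, contradicting \eqref{eqn:half}.

Finally, let $P_g$ and $P$ be the conditional expectations with respect to $\rho$ onto $\BBB_{(-\infty,0]\cup(g,\infty)}$ and $\BBB_{(-\infty,0]}$. Let $\phi$ and $\psi$ be bounded measurable functions of the coordinates in $(-\infty,0]$ and $(0,\infty)$, respectively. The reverse martingale theorem and triviality of $\TTT$ give $P_g(\phi\psi)\to\phi\int\psi\,d\rho=P(\phi\psi)$ in $L^1(\rho)$. Such products span a dense subspace, and conditional expectations are contractions, so $P_gf\to Pf$ in $L^1(\rho)$. Moreover $Pf=1$, since $\mu$ and $\rho$ agree on $\BBB_{(-\infty,0]}$. By invariance of $\mu$, the supremum in \eqref{eqn:WB} is at most $\|P_gf-1\|_{L^1(\rho)}$, which tends to $0$.
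\end{proof}

\end{document}
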